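\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Row-Column Estimator}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}

\begin{document}
\title{Young Symmetrizers and the Estimation of Immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a classical randomized algorithm that estimates every normalized
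immanant of every complex matrix in polynomial time. For a partition $\lambda$
and an $n\times n$ matrix with singular values $s_1\geq\dots\geq s_n$, the
additive error is $\epsilon\prod_a s_a^{\lambda_a}$ and the cost is
$O(n^3\epsilon^{-2})$. The algorithm reduces to Gurvits's algorithm for the
permanent and to Gaussian elimination for the determinant. For general $\lambda$,
the only polynomial-time method we know of in the literature is quantum. Our
approach factors the character sum through the row and column groups of a random
tableau, and treats the two groups separately. It also estimates the output
probabilities of an interferometer for particles of any exchange symmetry, as
well as a family of matrix elements of Young's orthogonal form in every
irreducible representation of the symmetric group.
\end{abstract}

\maketitle

\section{Introduction}\label{in}

The \emph{immanants} are a family of matrix functions running from the
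determinant to the permanent. Let $\lambda$ be a partition of $n$, let
$\chi_\lambda$ be the corresponding irreducible character of $S_n$, and let
$d_\lambda=\chi_\lambda(e)$. The immanant and the \emph{normalized immanant} of a
complex $n\times n$ matrix $A$ are
\begin{equation}\label{immdef}
\Imm_\lambda(A)=\sum_{\sigma\in S_n}\chi_\lambda(\sigma)\prod_{i=1}^n A_{i,\sigma(i)},
\qquad I_\lambda(A)=\frac{\Imm_\lambda(A)}{d_\lambda}.
\end{equation}
These functions are test cases in algebraic complexity, and they govern the
interference of particles that are neither perfect bosons nor perfect fermions
\cite{spivak,tichy}. We regard them, following Kostant \cite{kostant}, as traces
on a weight space of an irreducible representation of $GL_n(\C)$.

The cost of exact evaluation is well understood. Valiant showed that the
permanent is $\#P$-hard \cite{valiant}. After work of Hartmann \cite{hartmann},
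B\"urgisser \cite{burgisser} and others, Curticapean \cite{curticapean} obtained a
dichotomy: under standard complexity assumptions, a family of immanants is
tractable precisely when its diagrams have boundedly many cells outside the first
column.

This leaves approximation. If $s_1\geq\dots\geq s_n$ are the singular values of
$A$, put
\[
\|A\|_\lambda:=\prod_a s_a^{\lambda_a}\leq\|A\|^n .
\]
This is the operator norm of $A$ in the representation of highest weight
$\lambda$, and it bounds $|I_\lambda(A)|$. The \emph{additive estimation problem}
asks for $I_\lambda(A)$ to within $\epsilon\|A\|^n$, in time polynomial in $n$ and
$1/\epsilon$. Beyond the cases that can be evaluated exactly, two classical
solutions are known. For the permanent there is the algorithm of Gurvits
\cite{gurvits}, later extended by Aaronson and Hance \cite{aaronsonhance} and by
Yung, Gao and Huh \cite{yung}. When $A$ is a permutation matrix, $I_\lambda(A)$ is
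a normalized character value, and Jordan \cite{jordan} estimates it by sampling a
formula of Roichman.

On a quantum computer every $\lambda$ is within reach. Jordan \cite{jordan} gave
circuits that estimate the matrix elements of a unitary matrix in a
Gel'fand-Tsetlin basis. By Kostant's theorem, averaging the diagonal elements over
random standard tableaux then estimates $I_\lambda(A)$. It is natural to ask
whether the quantum computer is needed. We have found no classical algorithm in
the literature, even for unitary $A$ and a square diagram. We show that one exists
for all $\lambda$ and all $A$, and that it attains the finer error scale
$\|A\|_\lambda$.

\begin{theorem}\label{main}
There is a classical randomized algorithm which, given $\lambda\vdash n$,
$A\in\C^{n\times n}$ and $0<\epsilon,\delta<1$, uses
$O(n^3\epsilon^{-2}\log(2/\delta))$ arithmetic operations and returns a number
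$\tilde I$ such that, with probability at least $1-\delta$,
\[
|\tilde I-I_\lambda(A)|\leq\epsilon\,\|A\|_\lambda .
\]
\end{theorem}

Gurvits's algorithm is the reason that single output probabilities of a boson
sampler can be estimated classically \cite{aaronsonhance}. The same is now true
for every exchange symmetry (see Section \ref{optics} for the definitions).

\begin{theorem}\label{opticsthm}
Let $n$ particles of symmetry type $\lambda$ enter distinct modes of an $m$-mode
interferometer, in the maximally mixed state of that type. The probability of any
output pattern, or of any prescribed counts in disjoint sets of modes, can be
estimated to within $\epsilon$, with failure probability at most $\delta$, in
$O(mn^2\epsilon^{-2}\log(2/\delta))$ classical operations.
\end{theorem}

Our method also reaches some individual matrix elements. Jordan
\cite[Problem 1]{jordan} gave a quantum algorithm for the entries of Young's
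orthogonal form and noted that no efficient classical algorithm is known.
Havl\'i\v{c}ek and Strelchuk \cite{havlicek} found one for diagrams with two rows.
Call a standard tableau a \emph{peeling tableau} if it is obtained by repeatedly
numbering and removing the first row or the first column of what remains of the
diagram.

\begin{theorem}\label{entrythm}
For any $\lambda\vdash n$, any $\sigma\in S_n$ and any peeling tableaux $S,T$ of
shape $\lambda$, the $(S,T)$ entry of $\sigma$ in Young's orthogonal form can be
estimated to within $\epsilon$, with failure probability at most $\delta$, in
$O(n^3\epsilon^{-2}\log(2/\delta))$ classical operations.
\end{theorem}

Theorem \ref{entrythm} places no restriction on the shape or the permutation, but
it does restrict the tableaux. It is only a partial answer to Jordan's problem,
which we do not settle.

Section \ref{prelim} fixes a polynomial model for the representations and recalls
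Young's orthogonal form. Section \ref{approach} describes the estimator and
reduces each application to the choice of a random pair of tableaux. Section
\ref{applications} makes these choices and proves Theorems
\ref{main}--\ref{entrythm}. All three rest on one inequality for products of
minors, whose proof is left to Section \ref{bound}. Section \ref{further} lists
some remaining questions, and two facts about peeling tableaux are proved in the
appendix.

\section{Background}\label{prelim}

\subsection{Specht modules and immanants}
For the standard facts in this section see \cite{fulton,james}. Fix
$\lambda\vdash n$ with $\ell$ rows, and let $\lambda'_b$ be the length of column
$b$. A \textbf{tableau} $t$ is any bijection from the cells $(a,b)$ of $\lambda$ to
$\{1,\dots,n\}$. We write $\row_t(i)$ for the row containing $i$, and $R_t$, $C_t$
for the subgroups of $S_n$ preserving each row, respectively each column, of $t$.
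Permutations act on tableaux through their entries.

Let $Z=(z_{ia})$ be an $n\times\ell$ matrix of variables, with $S_n$ acting by
$\sigma z_{ia}=z_{\sigma(i),a}$.

\begin{definition}
The \textbf{tabloid} and the \textbf{polytabloid} of $t$ are the polynomials
\[
m_t=\prod_{i=1}^n z_{i,\row_t(i)},\qquad
e_t=\prod_{b=1}^{\lambda_1}\det\big(z_{t(p,b),a}\big)_{1\leq p,a\leq\lambda'_b}
=\sum_{c\in C_t}\sgn(c)\,m_{ct}.
\]
The span of the $e_t$ is the \textbf{Specht module} $S^\lambda$.
\end{definition}

We have $\sigma m_t=m_{\sigma t}$ and $\sigma e_t=e_{\sigma t}$, and $S^\lambda$ is
irreducible with character $\chi_\lambda$. Let $\langle\,,\rangle$ be the symmetric
bilinear form for which the distinct tabloids are orthonormal. It is
$S_n$-invariant, and $\langle m_s,f\rangle$ is the coefficient of $m_s$ in $f$.
Since $R_t\cap C_t$ is trivial,
\begin{equation}\label{one}
\langle m_t,e_t\rangle=1 .
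\end{equation}

For an $n\times n$ matrix $A$, define an element of the group algebra by
\[
\Gamma(A)=\sum_{\sigma\in S_n}\Big(\prod_i A_{i,\sigma(i)}\Big)\sigma .
\]
Then $\Imm_\lambda(A)$ is the trace of $\Gamma(A)$ on $S^\lambda$. The adjoint of
$\Gamma(A)$ for $\langle\,,\rangle$ is $\Gamma(A^{\mathsf T})$, and every
permutation has the form $\Gamma(A)$ for a permutation matrix $A$. Call a monomial
\textbf{multilinear} if it has degree one in each row of $Z$.

\begin{lemma}\label{subst}
If $f$ is a linear combination of tabloids, then the multilinear part of $f(AZ)$
is $\Gamma(A)f$.
\end{lemma}
\begin{proof}
Expand $m_t(AZ)=\prod_i\sum_j A_{ij}z_{j,\row_t(i)}$. A term is multilinear exactly
when the chosen indices $j=\sigma(i)$ form a permutation. That term is
$\prod_iA_{i,\sigma(i)}$ times $\sigma m_t$.
\end{proof}

\subsection{Adapted bases}\label{young}
The real span of the polytabloids has an orthonormal basis $\{u_T\}$, indexed by
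the standard tableaux and adapted to the chain $S_n>S_{n-1}>\dots>S_1$. In this
Gel'fand-Tsetlin basis the action is \textbf{Young's orthogonal form}
\cite{james,okounkov}. The \textbf{content} of the cell $(a,b)$ is $b-a$. If
$\tau_i=(i\;\,i+1)$, and $r$ is the content of the cell of $i+1$ in $T$ minus that
of the cell of $i$, then
\begin{equation}\label{orth}
\tau_iu_T=\frac1r\,u_T+\sqrt{1-\frac1{r^2}}\;u_{\tau_iT}.
\end{equation}
Here $r=1$ if $i$ and $i+1$ share a row, and $r=-1$ if they share a column; in
these cases the second term is absent. Otherwise $|r|\geq2$ and $\tau_iT$ is
standard. These formulas determine the basis up to one overall sign. The $(S,T)$
entry of $\sigma$ is $\langle u_S,\sigma u_T\rangle$.

\section{The Row-Column Approach}\label{approach}

Gurvits's algorithm writes the permanent as the mean of a random variable that is
easy to compute and never exceeds $\|A\|^n$. For immanants there is an obvious
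unbiased estimator. Take a diagonal matrix $D$ of random phases, evaluate the
Schur function $s_\lambda$ on the eigenvalues of $DA$, and divide by
$d_\lambda\det D$. However, already for $\lambda=(n)$ and $A=I$ its second moment
is $\binom{2n-1}{n}$.

We instead split the sum over $S_n$ along two subgroups. A coefficient
$\langle m_s,\Gamma(A)e_t\rangle$ is a signed sum over the column group $C_t$ and
an unsigned sum over the row group $R_s$. The first is a product of determinants
and can be computed exactly. The second is a product of permanent-like sums, whose
variables can be separated by random signs as in Glynn's formula \cite{glynn}. The
point is that the two operations together lose nothing in size.

\begin{definition}\label{pairdef}
A \textbf{random pair} is a random triple $(s,t,w)$ consisting of two tableaux of
shape $\lambda$ and a complex weight. It has \textbf{mass at most $\kappa$} if
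always $|w|\leq\kappa$. It \textbf{represents} the linear functional
\[
\phi(L)=\E\big[w\,\langle m_s,Le_t\rangle\big],\qquad L\in\End(S^\lambda).
\]
\end{definition}

\begin{procedure}\label{alg}
Given a random pair and a matrix $A$:
\begin{itemize}
\item[I.] Draw $(s,t,w)$ and, independently, a uniform $x\in\{1,-1\}^n$.
\item[II.] Let $\Xi$ be the $n\times\ell$ matrix whose $(i,a)$ entry is $x_i$ if
$\row_s(i)=a$, and $0$ otherwise.
\item[III.] Form $A\Xi$, and compute $e_t(A\Xi)$ as a product of $\lambda_1$
determinants.
\item[IV.] Output $X=w\,x_1\cdots x_n\,e_t(A\Xi)$.
\end{itemize}
\end{procedure}

\begin{lemma}\label{mean}
For fixed $s$ and $t$,
$\E_x\big[x_1\cdots x_n\,e_t(A\Xi)\big]=\langle m_s,\Gamma(A)e_t\rangle$.
\end{lemma}
\begin{proof}
The polynomial $F(Z)=e_t(AZ)$ is homogeneous of degree $n$. Setting $Z=\Xi$ sends
the monomial $\prod_iz_{i,\row_s(i)}^{k_i}$ to $\prod_ix_i^{k_i}$, and sends every
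monomial not of this form to zero. The mean of $\prod_ix_i^{k_i+1}$ is $1$ if all
$k_i$ are odd, and $0$ otherwise. As $\sum_ik_i=n$, all $k_i$ are odd only when
they all equal $1$. So the expectation is the coefficient of $m_s$ in $F$, and
Lemma \ref{subst} applies.
\end{proof}

\begin{lemma}\label{key}
For all $s$, $t$ and $x$, we have $|e_t(A\Xi)|\leq\|A\|_\lambda$.
\end{lemma}

Lemma \ref{key} is proved in Section \ref{bound}. Granting it, we obtain the
general result.

\begin{theorem}\label{general}
Suppose a random pair of mass at most $\kappa$ represents $\phi$. Then
$\E X=\phi(\Gamma(A))$ and $|X|\leq\kappa\|A\|_\lambda$. The average of
$N=\lceil4\kappa^2\epsilon^{-2}\ln(4/\delta)\rceil$ independent copies of $X$ lies
within $\epsilon\|A\|_\lambda$ of $\phi(\Gamma(A))$ with probability at least
$1-\delta$. Apart from drawing the pair, each copy costs $O(n^2+n\ell^2)$
operations.
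\end{theorem}
\begin{proof}
The first two claims are Lemmas \ref{mean} and \ref{key}. If $\|A\|_\lambda=0$ then
$X=0$ and the average is exact. Otherwise, by Hoeffding's inequality, the real part
of the average misses its mean by more than $\epsilon\|A\|_\lambda/\sqrt2$ with
probability at most $2\exp(-N\epsilon^2/4\kappa^2)\leq\delta/2$. The same holds for
the imaginary part.

Since $\Xi$ has $n$ nonzero entries, forming $A\Xi$ takes $O(n^2)$ operations. The
determinants take $O(\sum_b(\lambda'_b)^3)=O(n\ell^2)$ operations.
\end{proof}

\begin{example}
Take $s=t$ and $w=1$. For $\lambda=(n)$ the output is
$x_1\cdots x_n\prod_i(Ax)_i$, the Glynn estimator on which Gurvits's algorithm is
built. For $\lambda=(1^n)$ the output is $\det A$, whatever the value of $x$.
\end{example}

\section{The Complexity of Estimation}\label{applications}

By Theorem \ref{general}, to estimate a functional of $\Gamma(A)$ it suffices to
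represent it by a random pair of small mass. We do this for the normalized trace
and then for matrix elements.

\subsection{Immanants}
The next lemma is the classical fact that a normalized character is an average of
conjugate Young symmetrizers. F\'eray and \'Sniady \cite{feray} use this fact to
bound characters.

\begin{lemma}\label{trace}
If $t$ is a uniformly random tableau, then $(t,t,1)$ represents the functional
$L\mapsto\Trace(L)/d_\lambda$.
\end{lemma}
\begin{proof}
Define $\Pi\in\End(S^\lambda)$ by $\Pi v=\E[\langle m_t,v\rangle e_t]$. For each
$\sigma$ the tableau $\sigma t$ is again uniform, so $\Pi$ commutes with $S_n$. By
Schur's lemma it is a scalar. Its trace is $1$ by \eqref{one}, so
$\Pi=I/d_\lambda$. Hence
$\E\langle m_t,Le_t\rangle=\Trace(L\Pi)=\Trace(L)/d_\lambda$.
\end{proof}

\begin{theorem}[cf.\ Theorem \ref{main}]\label{main2}
For any $\lambda\vdash n$ with $\ell$ rows and any $A\in\C^{n\times n}$, there is a
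random variable $X$, which can be sampled in $O(n^2+n\ell^2)$ operations, such that
\[
\E X=I_\lambda(A),\qquad |X|\leq\|A\|_\lambda .
\]
Consequently $I_\lambda(A)$ can be estimated to within $\epsilon\|A\|_\lambda$, with
failure probability at most $\delta$, in
$O((n^2+n\ell^2)\epsilon^{-2}\log(2/\delta))$ operations.
\end{theorem}
\begin{proof}
Apply Theorem \ref{general} to the pair of Lemma \ref{trace}, which has mass $1$. A
uniform tableau is a uniform permutation, and is drawn in $O(n)$ steps.
\end{proof}

\begin{example}
Let $\lambda=(2,1)$ and let $t$ have rows $(1,2)$ and $(3)$. Then
$e_t=(z_{11}z_{32}-z_{12}z_{31})z_{21}$, and averaging over $x$ gives
\[
A_{11}A_{22}A_{33}+A_{12}A_{21}A_{33}-A_{13}A_{22}A_{31}-A_{13}A_{21}A_{32}.
\]
After averaging over all six tableaux, the transpositions cancel and each
$3$-cycle has coefficient $-\frac12$. These are the values of $\chi_{(2,1)}/2$.
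\end{example}

\begin{note}
The algorithm uses only additions, multiplications, determinants and one final
average, and never computes the singular values. For entries in $\mathbb{Q}(i)$ it
therefore also has polynomial bit complexity. Moreover,
$I_\lambda(D_1AD_2)=\det(D_1D_2)I_\lambda(A)$ for diagonal $D_1,D_2$, so one may
rescale $A$ beforehand to reduce the error.
\end{note}

\subsection{Particles of arbitrary exchange symmetry}\label{optics}
Let $m\geq n$, and now let $Z$ have $m$ rows. The formula for $e_t$ makes sense for
any filling $t$ of $\lambda$ with entries in $\{1,\dots,m\}$, repetitions allowed.
These polynomials span the irreducible $GL_m(\C)$-module $W_\lambda$ of highest
weight $\lambda$, with action $(\pi(g)F)(Z)=F(g^{\mathsf T}Z)$ \cite{fulton}. Give
$W_\lambda$ a $U(m)$-invariant inner product. The weight space for
$\mathbf k=(k_1,\dots,k_m)$ consists of the elements of degree $k_j$ in row $j$ for
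each $j$. Let $P_{\mathbf k}$ be the orthogonal projection onto it. For the weight
$(1^n,0^{m-n})$ this space is $S^\lambda$, and we call the projection $P$.

Write $g_{[n]}$ for the upper left $n\times n$ block of $g$. The computation of
Lemma \ref{subst} shows that $P\pi(g)$ acts on $S^\lambda$ as
$\Gamma(g_{[n]}^{\mathsf T})$. Immanants are unchanged by transposition, so we
recover Kostant's formula
\begin{equation}\label{kost}
\Trace\big(P\pi(g)\big)=\Imm_\lambda(g_{[n]}).
\end{equation}

\begin{definition}
For $U\in U(m)$, the \textbf{output distribution of type $\lambda$} is
\[
p(\mathbf k)=\frac1{d_\lambda}\Trace\big(P_{\mathbf k}\,\pi(U)\,P\,\pi(U)^*\big).
\]
\end{definition}

Thus the input state is $P/d_\lambda$, with one particle in each of the first $n$
modes, and $k_j$ is the number of particles detected in mode $j$. Bosons and
fermions are the cases $\lambda=(n)$ and $\lambda=(1^n)$. Particles with the other
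exchange symmetries are studied in \cite{spivak,tichy}.

\begin{theorem}[cf.\ Theorem \ref{opticsthm}]
Let $B_1,\dots,B_r$ be disjoint nonempty subsets of $\{1,\dots,m\}$ and let
$c_1,\dots,c_r\in\{0,\dots,n\}$. The probability under $p$ that
$\sum_{j\in B_q}k_j=c_q$ for every $q$ can be estimated to within $\epsilon$, with
failure probability at most $\delta$, in $O(mn^2\epsilon^{-2}\log(2/\delta))$
operations.
\end{theorem}
\begin{proof}
We pass to the generating function, as is done for bosons in \cite{seron}. For an
invertible $Y=\diag(y_1,\dots,y_m)$ we have
$\pi(Y)=\sum_{\mathbf k}y^{\mathbf k}P_{\mathbf k}$. So by \eqref{kost},
\[
\sum_{\mathbf k}p(\mathbf k)y^{\mathbf k}
=\frac1{d_\lambda}\Trace\big(P\,\pi(U^*YU)\big)
=I_\lambda\big((U^*YU)_{[n]}\big).
\]
Choose independent uniform $(n+1)$st roots of unity $\zeta_1,\dots,\zeta_r$. Put
$y_j=\zeta_q$ for $j\in B_q$, put $y_j=1$ for all other $j$, and let
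$A_\zeta=(U^*YU)_{[n]}$. Every count lies between $0$ and $n$, so the required
probability equals
\[
\E_\zeta\Big[\prod_q\zeta_q^{-c_q}\;I_\lambda(A_\zeta)\Big].
\]
For each draw of $\zeta$, replace $I_\lambda(A_\zeta)$ by one sample of the variable
$X$ of Theorem \ref{main2}. The result has the same mean. It has modulus at most
$1$, because $A_\zeta$ is a block of a unitary matrix. Each sample costs
$O(mn^2)$, and Hoeffding's inequality finishes the proof.
\end{proof}

\subsection{Matrix elements}\label{entries}

\begin{definition}\label{peel}
A \textbf{peeling} of $\lambda$ is a decomposition of the diagram into strips
$Q_1,\dots,Q_r$, in which each $Q_j$ is either the first row or the first column of
the diagram left after removing $Q_1,\dots,Q_{j-1}$. We call these \textbf{row
strips} and \textbf{column strips}. The associated \textbf{peeling tableau} $T$
numbers $Q_1$, then $Q_2$, and so on, each from left to right or from top to bottom.
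\end{definition}

\begin{example}
The tableaux that number $\lambda$ row by row or column by column are peeling
tableaux. A $k\times k$ square has $\binom{2k-2}{k-1}$ peeling tableaux in all.
\end{example}

Given a peeling tableau $T$, let $G_T$ be the group of permutations that preserve
the set of entries of each strip. It is the direct product of a subgroup of $R_T$,
coming from the row strips, and a subgroup of $C_T$, coming from the column strips.
Let $\eta_T$ be the character of $G_T$ that is trivial on the first factor and is
the sign on the second. Put
\[
E_T=\frac1{|G_T|}\sum_{g\in G_T}\eta_T(g)\,g,\qquad a_T=\langle u_T,e_T\rangle .
\]
In Appendix \ref{app} we show:
\begin{itemize}
\item[(i)] $E_Tv=\langle u_T,v\rangle u_T$ for all $v\in S^\lambda$ (Lemma
\ref{multone});
\item[(ii)] with a suitable overall sign for the basis, $a_T$ is positive and
$a_T^2$ can be computed in $O(n^2)$ operations (Lemma \ref{leading}).
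\end{itemize}

\begin{lemma}\label{entrypair}
Let $S,T$ be peeling tableaux, and let $g\in G_S$ and $h\in G_T$ be independent and
uniform. Then the random pair
\[
\Big(gS,\;hT,\;\eta_S(g)\,\eta_T(h)\,\frac{a_S}{a_T}\Big)
\]
represents the functional $L\mapsto\langle u_S,Lu_T\rangle$.
\end{lemma}
\begin{proof}
Write an element of $G_S$ as $g=\rho c$, with $\rho\in R_S$ and $c\in C_S$ in the
two factors. Then $\rho^{-1}m_S=m_S$ and $ce_S=\eta_S(g)e_S$. By \eqref{one},
$\eta_S(g)\langle m_S,ge_S\rangle=1$. Averaging over $g$ and using (i) gives
\[
1=\langle m_S,E_Se_S\rangle=a_S\langle m_S,u_S\rangle .
\]
Therefore, for every $v\in S^\lambda$,
\[
\E\big[\eta_S(g)\langle m_{gS},v\rangle\big]=\langle m_S,E_Sv\rangle
=\frac{\langle u_S,v\rangle}{a_S}.
\]
Also $\E[\eta_T(h)e_{hT}]=E_Te_T=a_Tu_T$. Take $v=a_TLu_T$ and multiply by
$a_S/a_T$.
\end{proof}

\begin{theorem}[cf.\ Theorem \ref{entrythm}]\label{entry2}
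For peeling tableaux $S,T$ and any $A\in\C^{n\times n}$, the matrix element
$\langle u_S,\Gamma(A)u_T\rangle$ can be estimated to within
$\epsilon\|A\|_\lambda$, with failure probability at most $\delta$, in
$O(n^3\epsilon^{-2}\log(2/\delta))$ operations and one square root.
\end{theorem}
\begin{proof}
We have
$\langle u_S,\Gamma(A)u_T\rangle=\langle u_T,\Gamma(A^{\mathsf T})u_S\rangle$ and
$\|A^{\mathsf T}\|_\lambda=\|A\|_\lambda$. Exchanging $S$ and $T$ if necessary, we
may assume $a_S\leq a_T$. (A similar choice of direction is made for bosonic
amplitudes in \cite{yung}.) The pair of Lemma \ref{entrypair} then has mass at most
$1$, and Theorem \ref{general} applies.
\end{proof}

Theorem \ref{entrythm} is the case of a permutation matrix, for which
$\|A\|_\lambda=1$.

Other tableaux can be reached from peeling tableaux at an explicit price. A
\textbf{route} to $T$ is a sequence of standard tableaux $T^0,\dots,T^k=T$ in which
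$T^0$ is a peeling tableau and $T^j=\tau_{i_j}T^{j-1}$. If $r_j$ is the content
difference in \eqref{orth} at step $j$, the \textbf{cost} of the route is
\[
\prod_{j=1}^k\sqrt{\frac{|r_j|+1}{|r_j|-1}}\,.
\]

\begin{corollary}\label{routes}
Given routes to $S$ and $T$ of polynomial length and of costs $\kappa_S,\kappa_T$,
the element $\langle u_S,\Gamma(A)u_T\rangle$ can be estimated to within
$\epsilon\|A\|_\lambda$ in time polynomial in $n$, $\kappa_S\kappa_T/\epsilon$ and
$\log(2/\delta)$.
\end{corollary}
\begin{proof}
By \eqref{orth},
$u_{T^j}=(1-r_j^{-2})^{-1/2}(\tau_{i_j}-r_j^{-1})\,u_{T^{j-1}}$. The absolute values
of the two coefficients sum to the $j$th factor of the cost. At each step choose one
of the two terms, with probability proportional to the absolute value of its
coefficient. This gives a random permutation $\beta$ and a random sign $\theta$ with
$u_T=\kappa_T\E[\theta\beta]u_{T^0}$. Likewise $u_S=\kappa_S\E[\theta'\beta']u_{S^0}$.

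As before we may assume $a_{S^0}\leq a_{T^0}$. Let $(s,t,w)$ be the pair of Lemma
\ref{entrypair} for $S^0,T^0$, drawn independently. Then
$(\beta's,\beta t,\kappa_S\kappa_T\theta\theta'w)$ represents
$L\mapsto\langle u_S,Lu_T\rangle$ and has mass at most $\kappa_S\kappa_T$.
\end{proof}

\section{Bounding a Polytabloid}\label{bound}

It remains to prove Lemma \ref{key}. Cauchy-Binet bounds each minor in $e_t$
separately, but this would lose a factor $\prod_a\lambda_a^{\lambda_a/2}$. The
factor is recovered by using that the columns of $t$ are disjoint.

For a complex $n\times\ell$ matrix $Z$ with columns $z_1,\dots,z_\ell$, let
$g_k(Z)=\|z_1\wedge\dots\wedge z_k\|^2$ be the Gram determinant of the first $k$
columns. Put $\lambda_{\ell+1}=0$, with the convention $0^0=1$.

\begin{lemma}\label{hadamard}
For every tableau $t$ and every $Z\in\C^{n\times\ell}$,
\[
|e_t(Z)|^2\leq
\frac{\prod_{k=1}^\ell g_k(Z)^{\lambda_k-\lambda_{k+1}}}
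{\prod_{a=1}^\ell\lambda_a^{\lambda_a}} .
\]
\end{lemma}
\begin{proof}
Let $q_a$ be the component of $z_a$ orthogonal to $z_1,\dots,z_{a-1}$, and let $Q$
be the matrix with columns $q_a$. Then $g_k(Z)=\prod_{a\leq k}\|q_a\|^2$. Each
determinant in $e_t$ uses an initial segment of the columns of $Z$, so it is
unchanged when multiples of earlier columns are subtracted from later ones. Hence
$e_t(Z)=e_t(Q)$.

Let $J_b$ be the set of entries in column $b$ of $t$, and put
$\alpha_{ab}=\sum_{i\in J_b}|Q_{ia}|^2$. By Hadamard's inequality, the $b$th
determinant in $e_t(Q)$ has squared modulus at most
$\prod_{a\leq\lambda'_b}\alpha_{ab}$. Multiplying over $b$ and regrouping the cells
by rows,
\[
|e_t(Q)|^2\leq\prod_{a=1}^\ell\;\prod_{b=1}^{\lambda_a}\alpha_{ab}.
\]
The sets $J_b$ are disjoint, so $\sum_{b\leq\lambda_a}\alpha_{ab}\leq\|q_a\|^2$. By
the inequality of arithmetic and geometric means, the inner product over $b$ is at
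most $(\|q_a\|^2/\lambda_a)^{\lambda_a}$. Finally,
$\prod_a\|q_a\|^{2\lambda_a}=\prod_kg_k(Z)^{\lambda_k-\lambda_{k+1}}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
The columns $\xi_a$ of $\Xi$ have disjoint supports, and $\|\xi_a\|^2=\lambda_a$.
The operator norm of $\bigwedge^kA$ is $s_1\cdots s_k$. Therefore
\[
g_k(A\Xi)=\big\|\textstyle\bigwedge^kA\,(\xi_1\wedge\dots\wedge\xi_k)\big\|^2
\leq\displaystyle\prod_{a\leq k}s_a^2\lambda_a .
\]
The exponents $\lambda_k-\lambda_{k+1}$ are nonnegative, and their sum over
$k\geq a$ is $\lambda_a$. So Lemma \ref{hadamard} gives
\[
|e_t(A\Xi)|^2\leq\prod_a\frac{(s_a^2\lambda_a)^{\lambda_a}}{\lambda_a^{\lambda_a}}
=\|A\|_\lambda^2 . \qedhere
\]
\end{proof}

\section{Further Directions}\label{further}

The estimator applies to any functional that is represented by a random pair of
polynomial mass. The main question it leaves is Jordan's problem for arbitrary
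standard tableaux. The routes of Corollary \ref{routes} can have exponential cost,
and mass $1$ is not always attainable.

For example, take $\lambda=(2,1,1)$ and let $T$ have first row $(1,3)$. Up to sign
there are four polytabloids $w_1,\dots,w_4$, where $w_j$ has $j$ in its second
column. With suitable signs, their only relation is $\sum_jw_j=0$ and $w_3=e_T$.
Removing from $e_T$ its component in the sign representation of $S_3$ leaves
\[
a_Tu_T=w_3-\tfrac13(w_1+w_2+w_3)=w_3+\tfrac13w_4 .
\]
Every expansion of this vector in polytabloids has coefficients of total modulus at
least $4/3$. A pair representing $L\mapsto\langle u_T,Lu_T\rangle$ gives the
expansion $a_Tu_T=\E[w\langle m_s,e_T\rangle e_t]$, with
$|\langle m_s,e_T\rangle|\leq1$. Its mass is therefore at least $4/3$. A full
solution along these lines would seem to need a larger supply of easily evaluated
vectors than the polytabloids.

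It would also be interesting to derandomize Theorem \ref{main} for general
$\lambda$, and to estimate normalized traces on the other weight spaces of
$W_\lambda$. On those spaces there is in general no irreducible group action to
play the role that $S_n$ plays in Lemma \ref{trace}.

\appendix

\section{Peeling Tableaux and Young's Orthogonal Form}\label{app}

Here we prove facts (i) and (ii) of Section \ref{entries}.

\begin{lemma}\label{multone}
If $T$ is a peeling tableau, then the vectors of $S^\lambda$ on which $G_T$ acts by
$\eta_T$ are the multiples of $u_T$. Hence $E_Tv=\langle u_T,v\rangle u_T$ for all
$v\in S^\lambda$.
\end{lemma}
\begin{proof}
The group $G_T$ is generated by those $\tau_i$ for which $i$ and $i+1$ lie in the
same strip. By \eqref{orth}, such a $\tau_i$ fixes $u_T$ for a row strip and negates
it for a column strip. So $G_T$ acts on $u_T$ by $\eta_T$.

By Frobenius reciprocity and the Pieri rules, the multiplicity of $\eta_T$ in
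$S^\lambda$ is the number of chains of diagrams
$\emptyset=\mu^0\subset\dots\subset\mu^r=\lambda$ in which $\mu^j/\mu^{j-1}$ has
$|Q_j|$ cells, and is a horizontal strip if $Q_j$ is a row strip and a vertical
strip otherwise. If $Q_1$ is a row strip, then $\mu^1$ is a single row of length
$\lambda_1$, so $\mu^1=Q_1$. The same conclusion holds for a column strip. The rest
of the chain is a chain of the same kind for the diagram $\lambda\setminus Q_1$. By
induction on $r$ there is exactly one chain.

The operator $E_T$ is self-adjoint and projects onto the $\eta_T$-isotypic
subspace. This gives the last claim.
\end{proof}

The next formula is a form of the well-known triangularity between Young's natural
and orthogonal bases. Order the cells of $\lambda$ column by column, from top to
bottom within each column, and let $T_0$ be the tableau that numbers them in this
order. An \textbf{inversion} of a standard tableau $T$ is a pair of cells $(p,q)$
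with $p$ before $q$ and $T(p)>T(q)$. Write $c(p)$ for the content of $p$.

\begin{lemma}\label{leading}
For one choice of the overall sign of the basis $\{u_T\}$, every standard tableau
$T$ satisfies
\[
\langle u_T,e_T\rangle=\Big(\prod_b\lambda'_b!\Big)^{1/2}
\prod_{(p,q)}\Big(1-\frac1{(c(p)-c(q))^2}\Big)^{1/2}>0,
\]
where the second product is over the inversions of $T$.
\end{lemma}
\begin{proof}
The tableau $T_0$ comes from the peeling with only column strips, so
$G_{T_0}=C_{T_0}$. This group acts on $e_{T_0}$ by the sign, and Lemma
\ref{multone} shows that $e_{T_0}$ is a multiple of $u_{T_0}$. Since
$\langle e_{T_0},e_{T_0}\rangle=\prod_b\lambda'_b!$, we may fix the overall sign so
that the formula holds for $T_0$.

If $T\neq T_0$, then for some $i$ the cell of $i+1$ comes before the cell of $i$. As
$T$ is standard, these cells share neither a row nor a column. So $\tau_iT$ is
standard, and its inversions are those of $T$ with this one pair removed. Repeating
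the argument, we can write $T=\tau_{i_k}\cdots\tau_{i_1}T_0$, where $k$ is the number
of inversions of $T$, all the intermediate tableaux are standard, and each step
exchanges the entries of a different inversion of $T$.

Now expand $e_T=\tau_{i_k}\cdots\tau_{i_1}e_{T_0}$ using \eqref{orth}. In each term,
every factor either leaves the current tableau alone or applies its transposition.
One transposition changes the number of inversions by one, so a term ends at $T$
only if all $k$ transpositions are applied. The coefficient of that term is the
stated product. Each factor is positive because $|r|\geq2$ at every step.
\end{proof}

\end{document}
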